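\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title[Iterated Theta Graphs]{On the Tur\'an Number of Iterated Theta Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Start from a cycle of length $2k$, and repeatedly join two opposite vertices of some $2k$-cycle by a new path of length $k$. We prove that every graph obtained in this way has Tur\'an number, and even rainbow Tur\'an number, $O(n^{1+1/k})$. This contains the known bounds for generalized theta graphs, for graphs with feedback vertex number one, and for even subdivisions of multigraphs. It gives the same bound for all bipartite outerplanar graphs of girth $2k$ and, when $k\le 4$, for all bipartite $K_4$-minor-free graphs of girth $2k$. For a generalized theta graph with $h$ edges and girth $2k$ we obtain the explicit bound $(256k^4h)^{1-1/k}n^{1+1/k}$, whose dependence on $h$ is best possible in several cases.
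\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. The Erd\H{o}s--Stone--Simonovits theorem gives its asymptotics unless $H$ is bipartite. For bipartite $H$ even the exponent is usually unknown; we refer to the survey \cite{FSsurvey}. Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$, and this is known to be tight for $k=2,3,5$. It is natural to ask which other bipartite graphs of girth $2k$ obey the same upper bound.

The first examples were the theta graphs $\theta_{k,\ell}$, made of $\ell$ internally disjoint paths of length $k$ with common ends. The bound for them is due to Faudree and Simonovits \cite{FS}, and Conlon \cite{Conlon} showed that it is tight when $\ell$ is large. Liu and Yang \cite{LY} allowed the paths to have different lengths $k_1,\dots,k_\ell$ of the same parity, at most one of them equal to $1$. For the resulting generalized theta graph they proved
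\begin{equation}\label{eq:LY}
\ex(n,\Theta_{k_1,\dots,k_\ell})=O(n^{1+1/k}),\qquad\text{where } 2k=\min_{i<j}(k_i+k_j).
\end{equation}
In 2026 they extended \eqref{eq:LY} to all connected bipartite graphs of girth $2k$ that become forests when one vertex is deleted \cite{LY26}. In another direction, Janzer \cite{Jsub} proved the bound, for even $k$, for any multigraph whose edges are replaced by paths of length $k$.

These questions have a coloured version, introduced in \cite{KMSV}. The rainbow Tur\'an number $\ex^*(n,H)$ is the largest number of edges in a properly edge-coloured $n$-vertex graph in which no copy of $H$ has all its colours distinct. Clearly $\ex(n,H)\le\ex^*(n,H)$. Janzer \cite{Jrainbow} proved that $\ex^*(n,\theta_{k,\ell})=O(n^{1+1/k})$, and one version of \cite{LY26} addresses the rainbow problem for graphs with feedback vertex number one.

We show that all the graphs above belong to one much larger class, for which the bound still holds. Throughout, $k\ge2$ is an integer. To \emph{add an ear} over two vertices is to join them by a path of length $k$ whose internal vertices are new.

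\begin{definition}\label{def:main}
An \textbf{iterated theta graph} is a graph obtained from $C_{2k}$ by finitely many steps, each of which adds an ear over two opposite vertices of some $2k$-cycle of the current graph. All its $2k$-cycles are called \textbf{cells}.

A \textbf{cell tree} is built in the same way, but with fewer cycles counted as cells. The initial cycle is a cell. Each step chooses a path $Q$ of length $k$ in a cell and adds an ear $R$ over its ends. The cycle $Q\cup R$, and no other new cycle, is declared a cell.

We write $\mathcal I_k$ for the class of subgraphs of iterated theta graphs, and $\mathcal T_k$ for the class of subgraphs of cell trees.
\end{definition}

\begin{Remark}
Iterated theta graphs are bipartite and have girth $2k$ (Lemma~\ref{lem:girth}). Also $\mathcal T_k\subseteq\mathcal I_k$.
\end{Remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
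Every $H\in\mathcal I_k$ satisfies $\ex(n,H)\le \ex^*(n,H)=O(n^{1+1/k})$. More precisely, if $H$ is a subgraph of an iterated theta graph with $m$ edges, then
\[
\ex^*(n,H)\le m^4\,n^{1+1/k}.
\]
\end{theorem}

The next theorem identifies familiar graphs to which this applies.

\begin{theorem}\label{thm:families}
Let $H$ be a bipartite graph with no cycle of length less than $2k$.
\begin{enumerate}[\rm(i)]
\item If $H-w$ is a forest for some vertex $w$, then $H\in\mathcal T_k$.
\item If $H$ is outerplanar, then $H\in\mathcal T_k$.
\item Suppose that $H$ arises from a loopless multigraph by replacing each edge by a path of length at least $k$, and that all these lengths are even if $k$ is even. Then $H\in\mathcal I_k$.
\item If $H$ has no $K_4$ minor and $k\le4$, then $H\in\mathcal I_k$.
\end{enumerate}
\end{theorem}

Part (i) recovers \eqref{eq:LY} and the exponent in \cite{LY26}, and we do not claim that exponent as new, with or without colours. Part (iii) extends the theorem of \cite{Jsub} to unequal lengths, to odd $k$ and to the rainbow setting. It also shows that $\mathcal I_k$ has unbounded treewidth.

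Parts (ii) and (iv) cover graphs with many disjoint cycles and with adjacent vertices of high degree, to which those earlier theorems do not apply. With the known lower bounds for $C_6$ and $C_{10}$, they give
\begin{align*}
\ex(n,H)&=\Theta(n^{4/3})&&\text{for every bipartite $K_4$-minor-free $H$ of girth $6$,}\\
\ex(n,H)&=\Theta(n^{6/5})&&\text{for every bipartite outerplanar $H$ of girth $10$.}
\end{align*}
Their case $k=2$ overlaps with earlier work on $2$-degenerate graphs, such as \cite{GJN}. See also \cite{DGL} for Tur\'an numbers of graphs formed by gluing. We do not know whether $\ex(n,H)=O(n^{1+1/k})$ holds for all bipartite $K_4$-minor-free graphs of girth $2k$ when $k\ge5$.

We next consider the implied constant. Bukh and Tait \cite{BT} proved that $\ex(n,\theta_{k,\ell})\le c_k\ell^{1-1/k}n^{1+1/k}$, and that the dependence on $\ell$ is tight for odd $k$. (A gap in their upper-bound argument is pointed out and repaired in \cite{LY26}. We use neither argument.) Finding the dependence of the constant in \eqref{eq:LY} on the graph was left for future work in \cite{LY}. We obtain a bound of the Bukh--Tait form for all of $\mathcal T_k$.

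\begin{theorem}\label{thm:constant}
If $H\in\mathcal T_k$ has at most $h$ vertices and at most $h$ edges, then for every $n$,
\[
\ex^*(n,H)\le (256k^4h)^{1-1/k}\,n^{1+1/k}.
\]
In particular, this holds for $H=\Theta_{k_1,\dots,k_\ell}$, with $k$ as in \eqref{eq:LY} and $h=k_1+\dots+k_\ell$.
\end{theorem}

The power of $h$ cannot be lowered in general, even for paths of unequal lengths. Write $\Theta_{a,b,\dots,b}$ for the generalized theta graph with one path of length $a$ and $\ell-1$ paths of length $b$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $k\in\{2,3,5\}$, let $a\le b$ be odd positive integers with $a+b=2k$, and let $n\ge\ell\ge3$. Then
\[
c\,\ell^{1-1/k}n^{1+1/k}\le \ex(n,\Theta_{a,b,\dots,b})\le C\,\ell^{1-1/k}n^{1+1/k}.
\]
\end{theorem}

The cases $a=b$ go back to \cite{BT}, and the case $(a,b)=(1,3)$ is proved with much better constants in \cite{Zhao}. The remaining cases are $(1,5)$, $(1,9)$ and $(3,7)$.

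Our proofs rest on one random closed walk of length $2k$. Bounding the number of degenerate closed walks is an idea of Janzer \cite{Jrainbow}, and the degree weights that we use come from Janzer and Sudakov \cite{JS} and from Kim, Lee, Liu and Tran \cite{KLLT}. Lemma~\ref{lem:collision} is a variant of their estimates, arranged to give the exponent $1-1/k$. Conditionally independent sampling is standard in work on Sidorenko's conjecture \cite{CKLL}, and a random embedding was used for Tur\'an problems in \cite{GJN}. Cleaning a family of cycles is also a known device; see \cite{GJLX}. The point here is that resampling half of the closed walk, along any axis, preserves its law. The step can therefore be repeated without loss.

Section~\ref{sec:lemmas} contains the estimates on closed walks. Theorems~\ref{thm:main} and~\ref{thm:constant} are proved in Section~\ref{sec:upper}, Theorem~\ref{thm:families} in Section~\ref{sec:families}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

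\section{Basic Notation and Useful Lemmas}\label{sec:lemmas}

Graphs are finite and simple, and the length of a path or walk is its number of edges. We begin with the forbidden graphs.

\begin{lemma}\label{lem:girth}
An iterated theta graph is bipartite and has girth $2k$. If $x,y$ are opposite on one of its $2k$-cycles, then every $x$--$y$ path of length $k$ lies in a $2k$-cycle.
\end{lemma}

\begin{proof}
The union of two distinct paths with the same ends contains a cycle. Its length is at most the sum of their lengths, with equality only if the paths are internally disjoint. So in a graph of girth $2k$, opposite vertices of a $2k$-cycle are at distance $k$, and any two distinct paths of length $k$ between them form a $2k$-cycle. Adding an ear over vertices at distance $k$ creates no odd cycle and no cycle shorter than $2k$. The lemma follows by induction.
\end{proof}

For the rest of this section, $G$ is a properly edge-coloured graph with $n$ vertices and minimum degree $\delta\ge1$. Put
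\begin{equation}\label{eq:eta}
\eta=\eta(G)=\Big(\frac{n}{\delta^k}\Big)^{1/(k-1)}.
\end{equation}
Let $M$ be the symmetric matrix with $M(u,v)=(\deg u\,\deg v)^{-1/2}$ if $uv\in E(G)$, and $M(u,v)=0$ otherwise. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues, with orthonormal eigenvectors $f_1,\dots,f_n$, and write $T_j=\tr M^j$. The vector $(\sqrt{\deg v})_v$ has eigenvalue $1$. Hence
\begin{equation}\label{eq:basic}
T_{2k}\ge1,\qquad M^2(v,v)=\sum_{u\sim v}\frac1{\deg u\,\deg v}\le\frac1\delta,\qquad T_2\le\frac n\delta .
\end{equation}

The \emph{weight} of a walk is the product of the entries of $M$ along it. Let $\mu$ be the probability distribution on closed walks $(v_i)_{i\in\mathbb Z/2k\mathbb Z}$ that is proportional to weight. The normalizing constant is $T_{2k}$, and $\mu$ is invariant under the $4k$ rotations and reflections of the index set.

If $M^k(x,y)>0$, let $\nu_{xy}$ be the distribution on walks of length $k$ from $x$ to $y$ that is proportional to weight. For two such walks $Q,Q'$, let $[Q,Q']$ be the closed walk that follows $Q$ and returns along $Q'$. Then
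\begin{equation}\label{eq:factor}
\mu([Q,Q'])=\pi(x,y)\,\nu_{xy}(Q)\,\nu_{xy}(Q'),\qquad\text{where }\pi(x,y)=\frac{M^k(x,y)^2}{T_{2k}}.
\end{equation}
Thus $\pi$ is the law of $(v_0,v_k)$, and the two halves are independent given their ends. Sums weighted by $\pi$ run over the pairs with $\pi(x,y)>0$.

\begin{lemma}\label{lem:collision}
Let $i\ne j$ in $\mathbb Z/2k\mathbb Z$. Under $\mu$, the probability that $v_i=v_j$ is at most $\eta$. So is the probability that $v_iv_{i+1}$ and $v_jv_{j+1}$ have the same colour.
\end{lemma}

\begin{proof}
We show that each event has total weight at most
\[
W=\sum_v M^2(v,v)\,M^{2k-2}(v,v).
\]
We use the following inequality, valid for reals $s,t\ge0$ and integers $a,b\ge0$:
\begin{equation}\label{eq:rearr}
s^at^b+s^bt^a\le s^{a+b}+t^{a+b}.
\end{equation}

The event $v_i=v_j$ has weight $\sum_vM^a(v,v)M^b(v,v)$, where $a,b\ge1$ and $a+b=2k$. This is zero if $a=1$ or $b=1$. Otherwise, symmetrize in $r,s$ and apply \eqref{eq:rearr} with exponents $a-2$ and $b-2$ to get
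\begin{align*}
M^a(v,v)M^b(v,v)&\le\sum_{r,s}f_r(v)^2f_s(v)^2|\lambda_r|^a|\lambda_s|^b\\
&\le\sum_{r,s}f_r(v)^2f_s(v)^2\lambda_r^2\lambda_s^{2k-2}=M^2(v,v)M^{2k-2}(v,v).
\end{align*}

For a colour $c$, let $M_c$ be obtained from $M$ by keeping only the entries of edges of colour $c$. The second event has weight $\sum_c\tr(M_cM^aM_cM^b)$, where $a,b\ge0$ and $a+b=2k-2$. Put $\beta_{rs}=(f_r^{\mathsf T}M_cf_s)^2=\beta_{sr}$. By \eqref{eq:rearr},
\[
\tr(M_cM^aM_cM^b)=\sum_{r,s}\beta_{rs}\lambda_r^a\lambda_s^b\le\sum_{r,s}\beta_{rs}\lambda_r^{2k-2}=\tr(M_c^2M^{2k-2}).
\]
Each colour class is a matching, so $\sum_cM_c^2$ is the diagonal matrix with entries $M^2(v,v)$. Summing over $c$ gives the bound $W$.

Finally, \eqref{eq:basic} and H\"older's inequality give
\[
W\le\frac{T_{2k-2}}{\delta}\le\frac1\delta\,T_2^{1/(k-1)}\,T_{2k}^{(k-2)/(k-1)}\le\frac1\delta\Big(\frac n\delta\Big)^{1/(k-1)}T_{2k}=\eta\,T_{2k}.\qedhere
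\]
\end{proof}

A walk $Q$ of length $k$ has $2k-1$ \emph{labels} $X_1(Q),\dots,X_{2k-1}(Q)$: its $k-1$ internal vertices in order, followed by its $k$ edge colours in order. Vertices and colours are regarded as different symbols.

\begin{lemma}\label{lem:spread}
For each $1\le i\le 2k-1$ there are numbers $\zeta_i(x,y)\ge0$ such that
\[
\sum_{x,y}\pi(x,y)\zeta_i(x,y)\le\sqrt\eta
\qquad\text{and}\qquad
\nu_{xy}(X_i\in S)\le\sqrt{|S|}\;\zeta_i(x,y)
\]
for every pair with $\pi(x,y)>0$ and every finite set $S$ of symbols.
\end{lemma}

\begin{proof}
Define $\zeta_i(x,y)^2=\sum_s\nu_{xy}(X_i=s)^2$. The second inequality is Cauchy--Schwarz. By \eqref{eq:factor}, the sum $\sum_{x,y}\pi(x,y)\zeta_i(x,y)^2$ is the probability that the two halves of the random closed walk have the same $i$th label. This is at most $\eta$ by Lemma~\ref{lem:collision}, and Jensen's inequality gives the first inequality.
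\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:constant}}\label{sec:upper}

Both theorems follow from a statement about graphs of large minimum degree.

\begin{prop}\label{prop:embed}
Let $G$ be a properly edge-coloured graph with no isolated vertex.
\begin{enumerate}[\rm(a)]
\item If $\eta(G)\le m^{-4}$, then $G$ contains a rainbow copy of every iterated theta graph with $m$ edges.
\item If $\eta(G)\le(256k^4h)^{-1}$, where $h\ge1$, then $G$ contains a rainbow copy of every $H\in\mathcal T_k$ with at most $h$ vertices and at most $h$ edges.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:constant} using Proposition~\ref{prop:embed}]
Let $L\ge1$, and take a properly edge-coloured $n$-vertex graph with more than $L^{1-1/k}n^{1+1/k}$ edges. Repeatedly delete vertices of degree at most $L^{1-1/k}n^{1/k}$. Some edge survives, so we obtain a subgraph $G$ with at most $n$ vertices and with $\delta^k>L^{k-1}n$. Thus $\eta(G)<1/L$. Now take $L=m^4$ or $L=256k^4h$.

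For the last assertion of Theorem~\ref{thm:constant}, note that a generalized theta graph has no more vertices than edges, and that it lies in $\mathcal T_k$ by Theorem~\ref{thm:families}(i).
\end{proof}

We prove the two parts of the proposition separately.

\subsection{A Random Embedding of an Iterated Theta Graph}

Let $F$ be an iterated theta graph with $m$ edges, and let $F_0\subset F_1\subset\dots\subset F_t=F$ be its construction. We define a random homomorphism $\varphi\colon F\to G$. Map the cycle $F_0$ according to $\mu$. Suppose that $\varphi$ is defined on $F_s$, and that $F_{s+1}$ is obtained by adding an ear $R$ over $x,y$. Conditionally on all earlier choices, map $R$ according to $\nu_{\varphi(x)\varphi(y)}$.

\begin{lemma}\label{lem:law}
This process is well defined, and the image of every $2k$-cycle of $F$ has law $\mu$.
\end{lemma}

\begin{proof}
By the symmetry of $\mu$, the starting point and the direction of a cycle do not matter. Assume the statement for $F_s$. Since $x,y$ are opposite on a $2k$-cycle of $F_s$, the pair $(\varphi(x),\varphi(y))$ has law $\pi$. In particular $\nu_{\varphi(x)\varphi(y)}$ is defined.

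A $2k$-cycle of $F_{s+1}$ that is not in $F_s$ consists of $R$ and an $x$--$y$ path $Q$ of length $k$ in $F_s$. By Lemma~\ref{lem:girth}, $Q$ is half of a $2k$-cycle of $F_s$. Hence, given its ends, $\varphi(Q)$ has law $\nu_{\varphi(x)\varphi(y)}$. Given the ends and $\varphi(Q)$, the walk $\varphi(R)$ has that same law. By \eqref{eq:factor}, $[\varphi(Q),\varphi(R)]$ has law $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}(a)]
Call two distinct vertices of $F$ a \emph{bad pair} if they have the same image. Call two distinct edges a bad pair if their images have the same colour.

Fix two vertices or two edges. If they were created in the same step, then they lie on a common $2k$-cycle. By Lemmas~\ref{lem:law} and~\ref{lem:collision}, they are bad with probability at most $\eta\le\sqrt\eta$.

Otherwise the later one corresponds to a label $X_i$ of an ear over some vertices $x,y$. Condition on all choices made before this ear. The pair is bad only if $X_i$ equals one prescribed symbol, which has conditional probability at most $\zeta_i(\varphi(x),\varphi(y))$. As $(\varphi(x),\varphi(y))$ has law $\pi$, Lemma~\ref{lem:spread} bounds the unconditional probability by $\sqrt\eta$.

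The graph $F$ has at most $m$ vertices. So the expected number of bad pairs is at most $2\binom m2\sqrt\eta<1$, and some outcome is a rainbow embedding.
\end{proof}

\subsection{A Robust Family of Cycles}

For cell trees we can replace the union bound by a cleaning argument. A family $\mathcal C$ of closed walks of length $2k$ is \emph{symmetric} if it is invariant under rotations and reflections. A walk $Q$ of length $k$ is \emph{blocked} in $\mathcal C$ if both of the following hold:
\begin{itemize}
\item $[Q,Q']\in\mathcal C$ for at least one $Q'$;
\item there is a set $S$, consisting of at most $h$ vertices and at most $h$ colours, such that every $Q'$ with $[Q,Q']\in\mathcal C$ has a label in $S$.
\end{itemize}

\begin{lemma}\label{lem:robust}
If $\eta\le(256k^4h)^{-1}$, then $G$ has a nonempty symmetric family of rainbow $2k$-cycles in which no walk is blocked.
\end{lemma}

\begin{proof}
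Start with the family $\mathcal C$ of all closed walks of length $2k$ that are rainbow cycles. By Lemma~\ref{lem:collision},
\[
\mu(\mathcal C)\ge1-2\binom{2k}2\eta>\frac12 .
\]
While some $Q$ is blocked in the current family, delete all its members of the form $[Q,Q']$, together with their rotations and reflections. The family stays symmetric, and each $Q$ is treated at most once.

Suppose that the walk $Q$ treated in some step goes from $x$ to $y$, and let $S$ be its blocking set. Each label $X_i$ can take at most $h$ values in $S$. By \eqref{eq:factor}, Lemma~\ref{lem:spread} and the symmetry of $\mu$, this step deletes measure at most
\[
4k\,\pi(x,y)\,\nu_{xy}(Q)\,\sqrt h\sum_{i=1}^{2k-1}\zeta_i(x,y).
\]
Sum over all $x,y$ and $Q$. The total measure deleted is at most $4k(2k-1)\sqrt{h\eta}<1/2$, so the final family is nonempty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}(b)]
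Let $\mathcal C$ be given by Lemma~\ref{lem:robust}, and let $H$ be a subgraph of a cell tree $F$. Following the construction of $F$, we define a homomorphism $\varphi\colon F\to G$. We maintain two properties: every cell is mapped to a member of $\mathcal C$, and $\varphi$ is injective and rainbow on the part of $H$ created so far. We do not require $\varphi$ to be injective on all of $F$.

Map the initial cell to any member of $\mathcal C$. Suppose that the next cell is $Q\cup R$, where $Q$ is half of an earlier cell and $R$ is the new ear. Let $S$ consist of the images of the vertices of $H$ created so far and the colours of the images of the edges of $H$ created so far. Since $\mathcal C$ is symmetric, $\varphi(Q)$ is the first half of a member of $\mathcal C$. It is not blocked, so there is a walk $Q'$ with $[\varphi(Q),Q']\in\mathcal C$ and with no label in $S$. The labels of $Q'$ are distinct, because members of $\mathcal C$ are rainbow cycles. Mapping $R$ to $Q'$ preserves both properties.
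\end{proof}

\section{Proof of Theorem~\ref{thm:families}}\label{sec:families}

In this section no host graph appears. Let $F$ be a cell tree or an iterated theta graph. An \emph{extension} of $F$ is a graph of the same kind obtained from $F$ by further steps, and its vertices outside $F$ are \emph{new}. An \emph{arc} is a path of length at most $k$ that is contained in a cell. Every vertex and every edge is an arc, and an arc remains an arc in every extension.

\subsection{Extending and Closing Arcs}

\begin{lemma}\label{lem:arcs}
Let $P$ be an arc of $F$ of length $j$, from $x$ to $y$.
\begin{enumerate}[\rm(a)]
\item If $j<k$, some extension has a new neighbour $y'$ of $y$ such that $P$ followed by $yy'$ is an arc.
\item If $j\ge1$, some extension has a cell that contains $P$ and whose other vertices are all new.
\item If $j\ge1$, $m\ge2k-j$ and $m\equiv j\pmod2$, some extension has an $x$--$y$ path of length $m$ whose internal vertices are all new.
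\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a cell containing $P$, choose a path of length $k$ that contains $P$ and ends at $y$. Add an ear over its ends, and let $y'$ be the neighbour of $y$ on the ear.

(b) Label a cell as $v_0v_1\cdots v_{2k-1}$ with $P=v_0\cdots v_j$. Adding an ear over $v_0,v_k$ gives a cell $v_0\cdots v_kv'_{k+1}\cdots v'_{2k-1}$, in which the primed vertices are new. If $j=k$, we are done. Otherwise take the path $v'_{k+j}\cdots v'_{2k-1}v_0\cdots v_j$, which has length $k$, and add an ear over its ends. This path and the ear form the required cell.

(c) We induct on $m$. Take the cell given by (b). If $m=2k-j$, it contains the required path. Otherwise $m\ge2k-j+2$. Let $y'$ be the neighbour of $y$ on this cell that is not in $P$. It is joined to $x$ by an arc of length $j'$, where $j'=j+1$ if $j<k$ and $j'=k-1$ if $j=k$. In both cases $m-1\ge2k-j'$ and $m-1\equiv j'\pmod 2$. By induction, a further extension has an $x$--$y'$ path of length $m-1$ whose internal vertices lie outside the current graph. Append the edge $y'y$.
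\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(i)]
We first enlarge $H$, keeping the hypotheses. Join $w$ by one edge to each other component. Then, while some vertex $v$ is at distance $k+1$ from $w$, add a new $w$--$v$ path of length $k-1$. This keeps $H$ bipartite and $H-w$ a forest, and it creates no cycle shorter than $2k$. It also reduces the number of vertices at distance more than $k$ from $w$. So we may assume that every vertex is within distance $k$ of $w$.

For such graphs we prove, by induction on the number of vertices, that \emph{$H$ embeds in a cell tree so that every shortest path starting at $w$ becomes an arc.} This is trivial if $w$ is the only vertex. Call the distance from $w$ the \emph{level} of a vertex. Every edge joins a \emph{parent} to a \emph{child} on the next level. By the girth condition, each vertex on levels $1,\dots,k-1$ has exactly one parent.

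Suppose that some vertex $u\ne w$ has degree one. Embed $H-u$ by induction. The shortest path from $w$ to the parent of $u$ is unique and is an arc of length less than $k$. Lemma~\ref{lem:arcs}(a) provides an image for $u$.

Suppose now that all vertices other than $w$ have degree at least two. Call the components of the subgraph induced on levels $1,\dots,k-1$ \emph{branches}. Each branch is a tree with exactly one vertex on level $1$. Contracting the branches in $H-w$ gives a forest in which the vertices of level $k$ still have degree at least two. Hence some branch $B$ sends at most one edge to level $k$. Every vertex of $B$ has a child, so $B$ is the interior of a path of length $k$ from $w$ to a vertex $v$ of level $k$. All vertices of $B$ have degree two.

The vertex $v$ has another parent, so deleting $B$ changes no level. Embed $H-B$ by induction. A shortest $w$--$v$ path in $H-B$ becomes an arc of length $k$. Apply Lemma~\ref{lem:arcs}(b) to this arc, and map $B$ to the $k-1$ new vertices of the cell. The additional shortest paths from $w$ lie in this cell, so they are arcs.
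\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(ii)]
By adding bridges we may assume that $H$ is connected. Each block of $H$ is an edge, or is a union of cycles glued along edges in a tree-like way. So $H$ can be built from one vertex by two operations: adding a pendant edge, and joining the ends of an existing edge by a path with new internal vertices. Each such path has odd length at least $2k-1$. We carry out the first operation by Lemma~\ref{lem:arcs}(a) with $j=0$, and the second by Lemma~\ref{lem:arcs}(c) with $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(iii)]
For large $t$, regard $\theta_{k,t}$ as an iterated theta graph, and let $u$ be one of its two ends. Any two of its $t$ paths form a cell. Place the vertices of the multigraph on different paths. If $k$ is even, place each at distance $k/2$ from $u$. If $k$ is odd, place those in one part of the bipartition of $H$ at distance $(k-1)/2$ from $u$, and the others at distance $(k+1)/2$.

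Consider a path of $H$ of length $m\ge k$ that replaces an edge of the multigraph. If $m\equiv k\pmod2$, its ends are joined by an arc of length $k$. Otherwise $k$ is odd, $m\ge k+1$, and the ends lie in the same part. They are then joined by an arc of length $k-1$. In both cases Lemma~\ref{lem:arcs}(c) applies, and we add these paths one at a time.
\end{proof}

\subsection{Graphs without a $K_4$ Minor}

From now on $F$ is an iterated theta graph, so every $2k$-cycle is a cell.

\begin{lemma}\label{lem:triangle}
Let $P$ be an arc of $F$ of length $j\ge1$ from $x$ to $y$. Let $1\le a,b\le k$, where $j+a+b$ is even and at least $2k$. Suppose that
\begin{equation}\label{eq:tri}
j+a+b=2k\qquad\text{or}\qquad k\in\{j,a,b\}.
\end{equation}
Then some extension contains a new vertex $z$, an arc $A$ of length $a$ from $x$ to $z$, and an arc $B$ of length $b$ from $z$ to $y$, with the following properties. If $a<k$, then $A$ meets $F$ only in $x$. If $b<k$, then $B$ meets $F$ only in $y$. If $a<k$ and $b<k$, then $A$ and $B$ meet only in $z$.
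\end{lemma}

\begin{proof}
If $j+a+b=2k$, apply Lemma~\ref{lem:arcs}(b) and split the new $x$--$y$ path into $A$ and $B$. So assume that $j+a+b\ge2k+2$.

Suppose first that $b=k$; the case $a=k$ is symmetric. Put
\[
p=\frac{j+k-a}2,\qquad q=\frac{j+a-k}2 .
\]
These are positive integers with $p+q=j$, so both are less than $k$. Let $C$ be a cell through $P$ given by Lemma~\ref{lem:arcs}(b). Let $u$ be the vertex of $P$ at distance $p$ from $x$, and let $v$ be opposite to $u$ on $C$. The two $u$--$v$ paths in $C$ contain $x$ and $y$, respectively, as internal vertices; call them $Q_x$ and $Q_y$.

Add an ear $R$ over $u,v$, and let $z$ be the vertex of $R$ at distance $q$ from $v$. In the cell $Q_x\cup R$, the path $A$ from $x$ through $v$ to $z$ has length $k-p+q=a$, and it meets $F$ only in $x$. In the cell $Q_y\cup R$, the path $B$ from $z$ through $u$ to $y$ has length $(k-q)+q=k$.

It remains to treat the case $j=k$ and $a,b<k$. Put $q=(a+b-k)/2$. Then $q$, $a-q$ and $b-q$ are positive integers, and $(a-q)+(b-q)=k$. Add two ears $R_1,R_2$ over $x,y$. Let $u\in R_1$ be at distance $q$ from $x$, and let $v\in R_2$ be at distance $q$ from $y$. These vertices are opposite on the cell $R_1\cup R_2$.

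Add an ear $R$ over $u,v$, and let $z\in R$ be at distance $a-q$ from $u$. Let $A$ follow $R_1$ from $x$ to $u$ and then $R$ to $z$. Let $B$ follow $R$ from $z$ to $v$ and then $R_2$ to $y$. Each of them lies in a cell formed by $R$ and one half of $R_1\cup R_2$. They have the required lengths and intersections.
\end{proof}

For $k\le4$, condition \eqref{eq:tri} is automatic, since its failure would give $2k+2\le j+a+b\le3k-3$. This is the only use of the assumption $k\le4$. For $k=5$, the one missing triple is $(4,4,4)$.

A \emph{network} is a graph with two terminals $s,t$ that is built from single edges by series and parallel compositions. We use the following classical fact \cite{Duffin,Eppstein}: if a $2$-connected graph has no $K_4$ minor and $st$ is any of its edges, then the graph is a network with terminals $s,t$.

\begin{lemma}\label{lem:network}
Let $k\le4$. Let $N$ be a bipartite network with no cycle shorter than $2k$, whose terminals $s,t$ are at distance $D$. Let $P$ be an arc of $F$ of length $j\ge1$ from $x$ to $y$. Suppose that one of the following holds:
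\begin{enumerate}
\item[\rm(S)] $j=D<k$;
\item[\rm(L)] $j+D$ is even and at least $2k$.
\end{enumerate}
Then $N$ embeds in an extension of $F$, with $s\mapsto x$ and $t\mapsto y$, as follows. In case {\rm(S)}, the unique shortest $s$--$t$ path is mapped onto $P$, and all other vertices are mapped to new vertices. In case {\rm(L)}, all vertices other than $s,t$ are mapped to new vertices.
\end{lemma}

\begin{proof}
We induct on the number of edges of $N$. A single edge can satisfy only (S), and then there is nothing to prove. Otherwise $N$ is a composition of networks $N_1,N_2$ with terminal distances $D_1,D_2$. By symmetry we may assume that $D_1\le D_2$. In each case below we find an arc for each $N_i$ and apply the induction hypothesis twice. The second application takes place in the extension produced by the first.

\emph{Parallel composition.} Here $D=D_1$, and $D_1+D_2$ is the length of a cycle, so it is even and at least $2k$. If (S) holds for $N$, then (S) holds for $N_1$ and (L) holds for $N_2$, both with the arc $P$. If (L) holds for $N$, then it holds for both $N_1$ and $N_2$.

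\emph{Series composition.} Here $D=D_1+D_2$. If (S) holds, split $P$ into arcs of lengths $D_1$ and $D_2$. So assume (L).

Put $d_i=D_i$ if $D_i\le k$. Otherwise let $d_i$ be the member of $\{k-1,k\}$ with the same parity as $D_i$. With an arc of length $d_i$, the network $N_i$ satisfies (S) if $D_i<k$, and (L) if $D_i\ge k$.

Suppose that $j+d_1\le k$. Take a cell through $P$ as in Lemma~\ref{lem:arcs}(b). Let $A$ be the initial segment of length $d_1$ of its new $x$--$y$ path, and let $z$ be the last vertex of $A$. Then $B=A\cup P$ is an arc of length $j+d_1$ from $z$ to $y$. We check that $N_2$ satisfies (L) with $B$. The number $j+d_1+D_2$ has the parity of $j+D$, so it is even. If $D_1\le k$, it equals $j+D\ge2k$. If $D_1>k$, it is at least $1+(k-1)+D_2>2k$. Embed $N_1$ using $A$, and $N_2$ using $B$.

Suppose that $j+d_1>k$. The number $j+d_1+d_2$ is even. If $D_2\le k$, it equals $j+D\ge2k$. If $D_2>k$, it is at least $(k+1)+(k-1)=2k$. Apply Lemma~\ref{lem:triangle} with $a=d_1$ and $b=d_2$. Embed $N_1$ using $A$, and $N_2$ using $B$.

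In both cases the common terminal of $N_1$ and $N_2$ is mapped to the new vertex $z$. The interior of $A$ or $B$ is used only when the corresponding network satisfies (S). Such an arc has length less than $k$, so its interior is new, and two such arcs meet only in $z$. The two embeddings therefore combine as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(iv)]
By adding bridges we may assume that $H$ is connected. Map one vertex into $C_{2k}$. Then add the blocks one at a time, so that each meets the part already embedded in a single vertex $s$. Choose an edge $st$ of the block, and map $t$ to a new neighbour of the image of $s$, using Lemma~\ref{lem:arcs}(a). The block is a network with terminals $s,t$, and Lemma~\ref{lem:network} applies with $j=D=1$.
\end{proof}

\section{Lower Bound for $\ex(n,\Theta_{a,b,\dots,b})$}\label{sec:lower}

The upper bound in Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:constant} with $h=9\ell$. For the lower bound we blow up a graph of large girth, as is done in \cite{Zhao} for $(a,b)=(1,3)$.

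\begin{prop}
Under the assumptions of Theorem~\ref{thm:lower}, there is a $\Theta_{a,b,\dots,b}$-free graph with $n$ vertices and at least $c\,\ell^{1-1/k}n^{1+1/k}$ edges, where $c>0$ is an absolute constant.
\end{prop}

\begin{proof}
There is a constant $c_0>0$ such that, for $k\in\{2,3,5\}$ and every $m\ge2$, some bipartite graph $\Gamma$ on $m$ vertices has at least $c_0m^{1+1/k}$ edges and no cycle of length at most $2k$. Such graphs come from the incidence graphs of projective planes, generalized quadrangles and generalized hexagons; see \cite{Benson,FSsurvey}.

Put $s=\lfloor(\ell-1)/2\rfloor\ge\ell/4$ and $m=\lfloor n/s\rfloor\ge2$. Replace each vertex of $\Gamma$ by $s$ copies and each edge by a copy of $K_{s,s}$. After adding isolated vertices, we obtain an $n$-vertex graph $G$ with at least
\[
c_0s^2\Big(\frac n{2s}\Big)^{1+1/k}\ge c\,\ell^{1-1/k}n^{1+1/k}
\]
edges.

Suppose that $G$ contains $\Theta_{a,b,\dots,b}$ with ends $w,w'$, and project this copy to $\Gamma$. Since $a$ is odd and $\Gamma$ is bipartite, $w$ and $w'$ have distinct projections. The projection of the path of length $a$ contains a path $R$ between them, of length at most $a$. Let $U$ be the set of $2s$ vertices of $G$ that lie over the ends of the first edge of $R$. Note that $w\in U$.

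The projection of each of the other $\ell-1$ paths contains a path of length at most $b$ with the same ends as $R$. This path equals $R$, since otherwise $\Gamma$ would have a cycle of length at most $a+b=2k$. So each of these $\ell-1$ paths has an edge inside $U$. As $b\ge3$, each has an internal vertex in $U\setminus\{w\}$. These internal vertices are distinct, so $\ell-1\le2s-1\le\ell-2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benson}
C.~T. Benson.
\newblock Minimal regular graphs of girths eight and twelve.
\newblock {\em Canadian Journal of Mathematics}, 18:1091--1094, 1966.

\bibitem{BS}
J.~A. Bondy and M.~Simonovits.
\newblock Cycles of even length in graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 16:97--105, 1974.

\bibitem{BT}
B.~Bukh and M.~Tait.
\newblock Tur\'an numbers of theta graphs.
\newblock {\em Combinatorics, Probability and Computing}, 29:495--507, 2020.

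\bibitem{Conlon}
D.~Conlon.
\newblock Graphs with few paths of prescribed length between any two vertices.
\newblock {\em Bulletin of the London Mathematical Society}, 51:1015--1021, 2019.

\bibitem{CKLL}
D.~Conlon, J.~H. Kim, C.~Lee and J.~Lee.
\newblock Some advances on Sidorenko's conjecture.
\newblock {\em Journal of the London Mathematical Society}, 98:593--608, 2018.

\bibitem{DGL}
Z.~Dong, J.~Gao and H.~Liu.
\newblock Bipartite Tur\'an problems via graph gluing.
\newblock arXiv:2501.12953, 2025.

\bibitem{Duffin}
R.~J. Duffin.
\newblock Topology of series-parallel networks.
\newblock {\em Journal of Mathematical Analysis and Applications}, 10:303--318, 1965.

\bibitem{Eppstein}
D.~Eppstein.
\newblock Parallel recognition of series-parallel graphs.
\newblock {\em Information and Computation}, 98:41--55, 1992.

\bibitem{FS}
R.~J. Faudree and M.~Simonovits.
\newblock On a class of degenerate extremal graph problems.
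\newblock {\em Combinatorica}, 3:83--93, 1983.

\bibitem{FSsurvey}
Z.~F\"uredi and M.~Simonovits.
\newblock The history of degenerate (bipartite) extremal graph problems.
\newblock In {\em Erd\H{o}s Centennial}, pages 169--264. Springer, 2013.

\bibitem{GJLX}
J.~Gao, O.~Janzer, H.~Liu and Z.~Xu.
\newblock Extremal number of graphs from geometry.
\newblock {\em Israel Journal of Mathematics}, 269, 2025.

\bibitem{GJN}
A.~Grzesik, O.~Janzer and Z.~L. Nagy.
\newblock The Tur\'an number of blow-ups of trees.
\newblock {\em Journal of Combinatorial Theory, Series B}, 156:299--309, 2022.

\bibitem{Jsub}
O.~Janzer.
\newblock The extremal number of longer subdivisions.
\newblock {\em Bulletin of the London Mathematical Society}, 53:108--118, 2021.

\bibitem{Jrainbow}
O.~Janzer.
\newblock Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles.
\newblock {\em Israel Journal of Mathematics}, 253:813--840, 2023.

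\bibitem{JS}
O.~Janzer and B.~Sudakov.
\newblock On the Tur\'an number of the hypercube.
\newblock {\em Forum of Mathematics, Sigma}, 12, 2024.

\bibitem{KMSV}
P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete.
\newblock Rainbow Tur\'an problems.
\newblock {\em Combinatorics, Probability and Computing}, 16:109--126, 2007.

\bibitem{KLLT}
J.~Kim, J.~Lee, H.~Liu and T.~Tran.
\newblock Rainbow cycles in properly edge-colored graphs.
\newblock {\em Combinatorica}, 44:909--919, 2024.

\bibitem{LY}
X.-C. Liu and X.~Yang.
\newblock On the Tur\'an number of generalized theta graphs.
\newblock arXiv:2103.10200, 2021; doi:10.1137/21M1408439.

\bibitem{LY26}
X.-C. Liu and X.~Yang.
\newblock On Tur\'an number of graphs with small minimum feedback vertex numbers.
\newblock arXiv:2607.07157, 2026. Another version is titled \emph{Rainbow Tur\'an numbers of graphs with feedback vertex number one}.

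\bibitem{Zhao}
X.~Zhao, X.~Cheng, C.~Chi, E.~Gy\H{o}ri, C.~Tompkins and Y.~Wang.
\newblock The Tur\'an number of the Cartesian product of a star and an edge.
\newblock arXiv:2604.11366, 2026.

\end{thebibliography}

\end{document}
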